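\documentclass[10pt,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\title[Symmetric lattice points]{Every deep lattice point of a Delzant lattice polytope is a midpoint in nearly $n$ independent directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjectures of Ewald and Nill predict that $\Delta\cap(-\Delta)$ contains a lattice basis whenever $\Delta\subset\R^n$ is a Delzant lattice polytope with the origin in its interior. We prove that a dilate of $\Delta\cap(-\Delta)$, by a factor depending only on $\varepsilon$, contains $(1-\varepsilon)n$ linearly independent lattice points. No dilation is needed once the lattice distance from the origin to the facets exceeds a constant depending only on $\varepsilon$. Distance $8$ already forces a pair of opposite non-zero lattice points, in every dimension.
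\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{section introduction}

A full-dimensional polytope
\begin{equation}\label{polytope}
\Delta=\bigcap_{i=1}^d\{x\in\R^n \,|\, \langle x,v_i\rangle\leq\lambda_i\},
\end{equation}
with $d$ facets and primitive outward normals $v_i\in\Z^n$, is {\bf Delzant} (or smooth) if the normals of the facets through each vertex form a basis of $\Z^n$. Such polytopes are the moment images of compact symplectic toric manifolds. We call $\Delta$ {\bf integral} if it is a translate of a lattice polytope. In a suitable normalization this means that the symplectic class is integral. If all $\lambda_i$ equal $1$, the Delzant polytope is called {\bf monotone}.

Suppose that the origin is an interior point of $\Delta$. We define the {\bf depth} $\tau$ and the {\bf symmetric part} $K$ of $\Delta$ by
$$\tau=\min_i\lambda_i,\qquad K=\Delta\cap(-\Delta).$$
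The elements of $K\cap\Z^n$ are the {\bf symmetric lattice points} of $\Delta$. A lattice polytope always has $\tau\geq1$. If $\Delta$ is centered in the sense of Marinkovi\'c and Pabiniak \cite{MP}, so that the origin lies under the central non-displaceable fiber, then $\tau$ is the time $t_1$ of the first dimension drop in their shrinking procedure.

Ewald \cite{Ewald} conjectured that the symmetric lattice points of a monotone polytope contain a basis of $\Z^n$. Nill extended the conjecture to all Delzant lattice polytopes with the origin in the interior (see \cite{CPS}). Symmetric lattice points supply the directions of McDuff's probes \cite{McDuff}, and the lower bound for the Gromov width in \cite[Section 5]{MP} is built from them.

\O bro \cite{Obro} checked Ewald's conjecture by computer for $n\leq7$. Crespo, Pelayo and Santos \cite{CPS} proved it for monotone polytopes that contain the unit parallelepiped at each vertex. They also proved Nill's conjecture for $n=2$ and in some special cases in higher dimensions. For general $n$, even the existence of one non-zero symmetric lattice point is listed as open in \cite{McDuff,CPS,Tu}. Tu \cite{Tu} obtained such a point for monotone polytopes whose normals become a unimodular system after at most two of them are removed. Bruns \cite{Bruns} met the same question while studying the quadrics that contain a smooth toric variety.

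We prove estimates that hold for all integral Delzant polytopes. The constants depend neither on the dimension nor on the number of facets. Let $h_K(\nu)=\max_{x\in K}\langle x,\nu\rangle$. The first theorem says that $K$ is thin in only a few lattice directions.

\begin{theorem}\label{count}
Let $\Delta\subset\R^n$ be an integral Delzant polytope of depth $\tau\geq1$. For every linear subspace $W\subset\R^n$ of dimension $k\geq1$ and every $\rho>0$,
$$\#\{\nu\in W\cap\Z^n\,|\,h_K(\nu)\leq\rho\sqrt\tau\}\leq 8\exp\big(133\max\{\rho,\sqrt{k\rho}\}\big).$$
\end{theorem}

The idea of the proof is to move a random point slightly in all these directions and to record the cones of the normal fan that are reached. Integrality of $\Delta$ limits the number of cones. Smoothness limits the number of directions that lead to the same cone.

By duality, Theorem \ref{count} gives our main result.

\begin{theorem}\label{main}
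There is an absolute constant $C$ with the following property. If $\Delta\subset\R^n$ is an integral Delzant polytope of depth $\tau\geq1$ and $k\in\{1,\ldots,n\}$, then
$$\frac{C}{\sqrt\tau}\Big(\frac nk\Big)^4K$$
contains $n-k+1$ linearly independent lattice points.
\end{theorem}

The choice $k=\lceil\varepsilon n\rceil$ gives the following statement.

\begin{cor}\label{almost}
Let $\Delta\subset\R^n$ be a Delzant lattice polytope with the origin in its interior, and let $0<\varepsilon\leq1$.
\begin{enumerate}
\item The body $C\varepsilon^{-4}K$ contains more than $(1-\varepsilon)n$ linearly independent lattice points.
\item If $\tau\geq C^2\varepsilon^{-8}$, then $\Delta$ has more than $(1-\varepsilon)n$ linearly independent symmetric lattice points.
\end{enumerate}
\end{cor}

\begin{remark}
The power $\tau^{-1/2}$ in Theorem \ref{main} is optimal, and the theorem is false for lattice polytopes that are not Delzant. See Examples \ref{parabola} and \ref{simplex}.
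\end{remark}

We make no attempt to optimize $C$. If only one symmetric point is wanted, a separate argument gives small constants.

\begin{theorem}\label{explicit}
Let $\Delta$ be an integral Delzant polytope of depth $\tau\geq1$. Then $4K$ contains a non-zero lattice point. If $\tau\geq8$, then so does $K$.
\end{theorem}

Thus, in a Delzant lattice polytope of any dimension, a lattice point at lattice distance at least $8$ from all facets is the midpoint of two other lattice points of the polytope.

The last section contains a second application of Theorem \ref{count}. Using a recent theorem of Wang and Xue \cite{WX}, we show that the symmetric lattice points generate all of $\Z^n$ when the depth is at least a constant times $\log^2(2n)$.

We do not prove the conjectures of Ewald and Nill. They ask for a basis, with no dilation, at every depth $\tau\geq1$. The independent sets and generating sets found here need not be bases.

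{\bf Organization.} Section \ref{section measure} introduces a probability measure attached to $\Delta$ and gives two examples. Theorem \ref{count} is proved in Section \ref{section count}, and Theorems \ref{main} and \ref{explicit} in Section \ref{section symmetric}. Section \ref{section covering} treats the covering radius of $K$ and its relation to Oda's conjecture.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A measure on the normal fan}\label{section measure}

{\bf Conventions:} From now on $\Delta$ is an integral Delzant polytope \eqref{polytope} of depth $\tau\geq1$. The polar of a convex body $A$ is denoted by $A^\circ$. The letter $\sigma$ stands for a maximal cone of the normal fan of $\Delta$, and $V_\sigma$ for the corresponding vertex. We write $i\in\sigma$ if $v_i$ is a generator of $\sigma$. The {\bf $\sigma$-coordinates} of a vector are its coordinates in the basis $\{v_i\,|\,i\in\sigma\}$. They identify $\Z^n$ with $\Z^n$, the cone $\sigma$ with $[0,\infty)^n$, and Lebesgue measure with Lebesgue measure.

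Let
$$\psi(y)=\max_{x\in\Delta}\langle x,y\rangle .$$
This function is convex, subadditive and positive away from the origin. If $y\in\sigma$ has $\sigma$-coordinates $c_i$, then $\psi(y)=\langle V_\sigma,y\rangle=\sum_{i\in\sigma}\lambda_ic_i$. Since $K^\circ=\conv(\Delta^\circ\cup-\Delta^\circ)$, we have
\begin{equation}\label{inf convolution}
h_K(\nu)=\min\{\psi(p)+\psi(q)\,|\,p-q=\nu\}.
\end{equation}

Define a probability measure on $\R^n$ by
$$d\gamma=\Omega^{-1}e^{-\psi(y)}dy,\qquad \Omega=\int_{\R^n}e^{-\psi(y)}dy=n!\vol(\Delta^\circ).$$
Integration in $\sigma$-coordinates gives
\begin{equation}\label{cone mass}
\gamma(\sigma)=\Omega^{-1}\prod_{i\in\sigma}\lambda_i^{-1}.
\end{equation}
These numbers are the Wachspress coordinates of the origin in $\Delta$. They are also the weights of the moment measure of $\psi$, see \cite{CK}. Throughout the paper $X$ is a random point with distribution $\gamma$.

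\begin{lem}\label{shift}
For every $s\in\R^n$ and every measurable $A\subset\R^n$,
$$\PP(X+s\in A)\leq e^{\psi(s)}\gamma(A),\qquad 0\leq\E\psi(X+s)-\E\psi(X)\leq\psi(s).$$
Moreover, $\sum_\sigma\gamma(\sigma)V_\sigma=0$.
\end{lem}

\begin{proof}
The density of $X+s$ at $y$ is $\Omega^{-1}e^{-\psi(y-s)}$, and $\psi(y)\leq\psi(y-s)+\psi(s)$. This gives the first inequality. Subadditivity also gives the upper bound on the difference of expectations. The lower bound follows from Jensen's inequality, because $\E\,e^{\psi(X)-\psi(X+s)}=1$. So the function $s\mapsto\E\psi(X+s)$ has a minimum at $0$. As $\psi$ is Lipschitz and differentiable almost everywhere, this function is differentiable, and its gradient at $0$ is $\sum_\sigma\gamma(\sigma)V_\sigma$.
\end{proof}

We measure how far $\psi$ is from being affine by
$$D(y,z)=\psi(y+z)+\psi(y-z)-2\psi(y)\geq0.$$
The next lemma shows that, on a set of controlled measure, $D$ is of second order in the length of the step.

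\begin{lem}\label{flat}
Let $w\in\R^n$ and $r>0$ satisfy $h_K(w)\leq r$, and let $0<\delta\leq\frac18$. Then
$$\gamma\{y\,|\,D(y,\delta w)\leq128\,\delta^2r\}\geq\tfrac34e^{-r}.$$
\end{lem}

\begin{proof}
By \eqref{inf convolution} we can write $w=p-q$ with $\psi(p)+\psi(q)\leq r$. For $t\in[0,1]$ put $s_t=q+tw=(1-t)q+tp$, so that $\psi(s_t)\leq r$. By Lemma \ref{shift}, the convex function
$$f(t)=\E\psi(X+s_t)-\E\psi(X)$$
maps $[0,1]$ into $[0,r]$. It is therefore $4r$-Lipschitz on $[\frac14,\frac34]$. With $a=\frac38$ and $b=\frac58$ we get
\begin{align*}
&\int_a^b\big(f(t+\delta)+f(t-\delta)-2f(t)\big)dt\\
&\quad=\int_0^\delta\Big(\big(f(b+u)-f(b+u-\delta)\big)-\big(f(a+u)-f(a+u-\delta)\big)\Big)du\leq8\delta^2r.
\end{align*}
The integrand on the left is $\E D(X+s_t,\delta w)$. Hence this expectation is at most $32\delta^2r$ for some $t\in[a,b]$. By Markov's inequality, $D(X+s_t,\delta w)\leq128\delta^2r$ with probability at least $\frac34$. Now apply the first inequality of Lemma \ref{shift}.
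\end{proof}

\subsection{Examples}

\begin{example}\label{parabola}
This example shows that the power of $\tau$ in Theorem \ref{main} cannot be improved. For a positive integer $\tau$, let $P\subset\R^2$ be given by
$$|x|\leq\tau,\qquad y\leq\tau^2,\qquad jx-y\leq\tau+\tfrac12j(j+1)\quad(j=-\tau,\ldots,\tau-1).$$
Its lower vertices are the points of the parabola $y=\frac12x(x-1)-\tau$ with $x=-\tau,\ldots,\tau$. It is a Delzant lattice polygon of depth $\tau$. If both $(x,y)$ and $(-x,-y)$ belong to $P$, then both lie on or above the parabola, and so $x^2\leq2\tau$.

Let $n$ be even and let $\Delta$ be the product of $n/2$ copies of $P$. For $a<1/\sqrt{2\tau}$, all $x$-coordinates of every lattice point of $aK$ vanish. These points span a subspace of dimension at most $n/2$.
\end{example}

\begin{example}\label{simplex}
This example shows that smoothness is needed. Let $e_0=-(e_1+\cdots+e_n)$ and $S=\conv\{e_0,\ldots,e_n\}$. This lattice simplex is reflexive, so it has depth $1$. A non-zero lattice point can be written as $x=\sum_{i=0}^nt_ie_i$ with integers $t_i$ that are not all equal. If $\pm x\in aS$, then
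$$\sum_i(t_i-\min_jt_j)\leq a,\qquad\sum_i(\max_jt_j-t_i)\leq a.$$
Adding these inequalities gives $2a\geq n+1$. So for $n\geq2\tau$ the simplex $\tau S$ has depth $\tau$ and no non-zero symmetric lattice point.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{count}}\label{section count}

We need two lemmas. The first uses integrality and the second uses smoothness. In both, $W$ is a linear subspace of dimension $k\geq1$.

The proof of the first lemma is the polynomial argument for sets with few distances \cite{Koornwinder}. Regev and Stephens-Davidowitz \cite{RS} used that argument to count short vectors in integral lattices.

\begin{lem}\label{polynomial}
Let $V_1,\ldots,V_m$ be vertices of $\Delta$, let $\nu_1,\ldots,\nu_m\in W\cap\Z^n$, and let $R>0$. Suppose that
$$0<\langle V_i-V_j,\nu_i-\nu_j\rangle\leq R\quad\textrm{for all }i\neq j.$$
Then $m\leq\exp(2\sqrt{3kR})$.
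\end{lem}

\begin{proof}
Differences of vertices lie in $\Z^n$, so the pairings are integers and we may replace $R$ by its integer part. Let $\operatorname{pr}$ be the orthogonal projection onto $W$. Put
$$w_j=(\nu_j,\operatorname{pr}V_j,\langle V_j,\nu_j\rangle)\in W\times W\times\R,$$
and define affine functions on this $(2k+1)$-dimensional space by
$$A_i(\nu,u,c)=\langle V_i,\nu_i\rangle-\langle V_i,\nu\rangle-\langle u,\nu_i\rangle+c.$$
Then $A_i(w_j)=\langle V_i-V_j,\nu_i-\nu_j\rangle$. The polynomial $\prod_{l=1}^R(l-A_i)$ vanishes at $w_j$ for $j\neq i$ and does not vanish at $w_i$. These $m$ polynomials are therefore linearly independent. They have degree at most $R$, so $m\leq\binom{2k+1+R}{R}$. To finish, note that $2k+1\leq3k$ and that
$$\binom{a+b}{b}=\sum_{l\geq0}\binom al\binom bl\leq\sum_{l\geq0}\frac{(ab)^l}{(l!)^2}\leq e^{2\sqrt{ab}}$$
for all non-negative integers $a,b$.
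\end{proof}

We write $y\sim y'$ if $y$ and $y'$ lie in the interior of the same maximal cone. For $z\in\R^n$ put
$$I(z)=\Omega^{-1}\int_{\{y\,|\,y\sim y+z\}}e^{-\frac12(\psi(y)+\psi(y+z))}dy.$$

\begin{lem}\label{same cone}
For every $b>0$,
$$\sum_{\eta\in W\cap\Z^n}I\Big(\frac b\tau\eta\Big)\leq e^{4k/b}.$$
\end{lem}

\begin{proof}
Let $z^\sigma_i$ be the $\sigma$-coordinates of $z$. For $\lambda>0$ and $u\in\R$,
$$\int_{\{c\geq0,\ c+u\geq0\}}e^{-\frac12\lambda(2c+u)}dc=\lambda^{-1}e^{-\frac12\lambda|u|}.$$
Together with \eqref{cone mass} this gives
$$I(z)=\sum_\sigma\gamma(\sigma)\exp\Big(-\frac12\sum_{i\in\sigma}\lambda_i|z^\sigma_i|\Big).$$
Fix $\sigma$. The $\sigma$-coordinates of $\eta\in W\cap\Z^n$ are integers, and there is a set of $k$ coordinates that determines every vector of $W$. Since $\lambda_i\geq\tau$,
$$\sum_{\eta\in W\cap\Z^n}\exp\Big(-\frac b{2\tau}\sum_{i\in\sigma}\lambda_i|\eta_i^\sigma|\Big)\leq\Big(\sum_{j\in\Z}e^{-b|j|/2}\Big)^k=\Big(1+\frac2{e^{b/2}-1}\Big)^k\leq e^{4k/b}.$$
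The lemma follows because $\sum_\sigma\gamma(\sigma)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $S$ be the set to be counted. It is finite, and $S=-S$. Put
$$\beta=\max\{1,\sqrt{k/\rho}\},\qquad r=\beta\rho=\max\{\rho,\sqrt{k\rho}\},\qquad z_\nu=\frac{\beta}{8\tau}\nu.$$
For $y\in\R^n$ define
$$G(y)=\Big\{\nu\in S\ \Big|\ D(y,z_\nu)\leq\frac{2r}\tau\ \textrm{ and }\ \psi(y+z_\nu)\leq\psi(y)+r\Big\}.$$
Let $N(y)$ be the number of ordered pairs $(\nu,\nu')\in G(y)^2$ such that $y+\frac13z_\nu\sim y+\frac13z_{\nu'}$. We compare a lower and an upper bound for $\E N(X)$.

\emph{Step 1. The sets $G(y)$ are large on average.} For $\nu\in S$, apply Lemma \ref{flat} with $w=\beta\nu/\sqrt\tau$ and $\delta=1/(8\sqrt\tau)$. Here $\delta w=z_\nu$ and $128\delta^2r=2r/\tau$. So the inequality $D(y,z_\nu)\leq2r/\tau$ holds on a set of measure at least $\frac34e^{-r}$. Whenever it holds, at least one of $\nu$ and $-\nu$ belongs to $G(y)$, because $\tau\geq1$. Therefore
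\begin{equation}\label{step one}
\E\,\#G(X)\geq\tfrac38e^{-r}\,\#S.
\end{equation}

\emph{Step 2. The points $y+\frac13z_\nu$, $\nu\in G(y)$, lie in few cones.} For almost every $y$, each of these points is interior to a maximal cone. Fix such a $y$, and let $V_\nu$ be the vertex corresponding to the cone of $y+\frac13z_\nu$. Choose a vertex $V$ with $\psi(y)=\langle V,y\rangle$ and put
$$g(z)=\psi(y+z)-\psi(y)-\langle V,z\rangle.$$
The function $g$ is convex and non-negative, and $g(z)+g(-z)=D(y,z)$. It follows that $0\leq g\leq2r/\tau$ on $B=\conv\{\pm z_\nu\,|\,\nu\in G(y)\}$.

Let $\nu,\nu'\in G(y)$. The gradient of $g$ at $\frac13z_\nu$ is $V_\nu-V$, and $\frac23z_\nu-\frac13z_{\nu'}\in B$. By convexity,
$$\big\langle V_\nu-V,\tfrac13(z_\nu-z_{\nu'})\big\rangle\leq g\big(\tfrac23z_\nu-\tfrac13z_{\nu'}\big)-g\big(\tfrac13z_\nu\big)\leq\frac{2r}\tau.$$
Add the same inequality with $\nu$ and $\nu'$ interchanged. Since $\frac13z_\nu=\beta\nu/(24\tau)$, the result is
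$$\langle V_\nu-V_{\nu'},\nu-\nu'\rangle\leq96r/\beta=96\rho.$$
If $V_\nu\neq V_{\nu'}$, the left hand side is positive, because
$$\langle V_\nu-V_{\nu'},y+\tfrac13z_\nu\rangle>0>\langle V_\nu-V_{\nu'},y+\tfrac13z_{\nu'}\rangle.$$
Choose one $\nu$ for each vertex that occurs and apply Lemma \ref{polynomial}. At most $\exp(2\sqrt{288k\rho})\leq e^{34r}$ vertices occur. By the Cauchy--Schwarz inequality, $N(y)\geq e^{-34r}(\#G(y))^2$. With \eqref{step one} this gives
\begin{equation}\label{lower}
\E N(X)\geq\tfrac9{64}e^{-36r}(\#S)^2.
\end{equation}

\emph{Step 3. Few pairs share a cone.} For $\nu\in G(y)$, convexity gives $\psi(y+\frac13z_\nu)\leq\psi(y)+r$. Hence for $\nu,\nu'\in G(y)$,
$$e^{-\psi(y)}\leq e^r\exp\Big(-\tfrac12\big(\psi(y+\tfrac13z_\nu)+\psi(y+\tfrac13z_{\nu'})\big)\Big).$$
Integrate over those $y$ for which the pair $(\nu,\nu')$ is counted in $N(y)$, and translate the variable by $\frac13z_\nu$. This shows that the pair is counted in $N(X)$ with probability at most $e^rI\big(\frac13(z_{\nu'}-z_\nu)\big)$. Now sum over $\nu'$, using Lemma \ref{same cone} with $b=\beta/24$, and then over $\nu$. As $k/\beta\leq\sqrt{k\rho}\leq r$, we obtain
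\begin{equation}\label{upper}
\E N(X)\leq e^{r+96k/\beta}\,\#S\leq e^{97r}\,\#S.
\end{equation}

Inequalities \eqref{lower} and \eqref{upper} give $\#S\leq8e^{133r}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetric lattice points}\label{section symmetric}

For a compact set $A\subset\R^n$, let $|A|_\T\in[0,1]$ be the measure of its image in the torus $\R^n/\Z^n$. We will show that a small multiple of $K$ covers a part of the torus that is not too small. The following lemma, taken from Minkowski's proof of his second theorem, turns this into a statement about lattice points.

\begin{lem}\label{minkowski}
Let $0<a\leq b$. If the lattice points of $2bK$ span a subspace of dimension at most $n-k$, then $|bK|_\T\geq(b/a)^k|aK|_\T$.
\end{lem}

\begin{proof}
After a change of lattice basis, the span is $\R^{n-l}\times\{0\}$ with $l\geq k$. For $w\in\R^l$, let $A_w\subset\R^{n-l}$ be the slice of $A$ over $w$, and let $|A_w|_\T$ be the measure of its image in $\R^{n-l}/\Z^{n-l}$. Two points of $bK$ that are congruent modulo $\Z^n$ lie in the same slice. Hence for compact $A\subset bK$,
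$$|A|_\T=\int_{\R^l}|A_w|_\T\,dw.$$
Put $c=b/a\geq1$. The slice $(bK)_{cw}=c\,(aK)_w$ contains a translate of $(aK)_w$, by convexity. A change of variables gives $|bK|_\T\geq c^l|aK|_\T$.
\end{proof}

Let $\mathcal N(A,B)$ be the least number of translates of $B$ that cover $A$. We use Pisier's theorem on regular $M$-ellipsoids, with exponent $1$.

\begin{prop}\cite{Pisier}\label{pisier}
There is an absolute constant $c_0>0$ such that for every origin-symmetric convex body $K\subset\R^n$ there is an origin-symmetric ellipsoid $E$ with
$$\mathcal N(E,tK)\leq e^{c_0n/t},\qquad\mathcal N(E^\circ,tK^\circ)\leq e^{c_0n/t}\qquad\textrm{for all }t\geq1.$$
\end{prop}

\subsection{Proof of Theorem \ref{main}}

We pass from $K^\circ$ to $K$ by means of a periodized Gaussian, as in the transference theorems of Banaszczyk \cite{Banaszczyk}.

\begin{proof}
Let $E$ be given by Proposition \ref{pisier}. Denote by $\|\cdot\|$ and $\|\cdot\|_*$ the Euclidean norms with unit balls $E$ and $E^\circ$. Put
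$$c_1=2c_0+266,\qquad t=c_1\frac nk,\qquad s=\frac{t^3}{\sqrt\tau}.$$

Let $j$ be a positive integer. The ellipsoid $(jn/s)E^\circ$ is covered by at most $e^{c_0n/t}$ translates of $(jnt/s)K^\circ$. The difference $\nu$ of two lattice points in one such translate satisfies $h_K(\nu)\leq2jnt/s=\rho\sqrt\tau$, where $\rho=2jn/t^2$. Since $\max\{\rho,\sqrt{n\rho}\}\leq2jn/t$, Theorem \ref{count} with $W=\R^n$ gives
\begin{equation}\label{ellipsoid count}
\#\{\nu\in\Z^n\,|\,\|\nu\|_*\leq jn/s\}\leq8e^{(c_0+266j)n/t}.
\end{equation}

Let $Y$ be a standard Gaussian vector for $\|\cdot\|$, multiplied by $s/(2\sqrt n)$. Then $\E\|Y\|^2=s^2/4$, so $\PP(Y\in sE)\geq\frac34$. Let $F$ be the density of the image of $Y$ in $\R^n/\Z^n$. By Parseval's identity,
$$\int F^2=\sum_{\nu\in\Z^n}e^{-\pi^2s^2\|\nu\|_*^2/n}.$$
Split this sum into the shells $(j-1)n/s\leq\|\nu\|_*<jn/s$. From \eqref{ellipsoid count} and $t\geq266$ we get
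$$\int F^2\leq8e^{(c_0+266)n/t}\sum_{i\geq0}e^{(i-\pi^2i^2)n}\leq9e^{(c_0+266)n/t}.$$
The Cauchy--Schwarz inequality gives $(\frac34)^2\leq|sE|_\T\int F^2$. On the other hand, $sE$ is covered by at most $e^{c_0n/t}$ translates of $aK$, where $a=st$. Therefore
$$|aK|_\T\geq e^{-c_0n/t}|sE|_\T\geq\tfrac1{16}e^{-c_1n/t}=\tfrac1{16}e^{-k}.$$

Suppose that the lattice points of $88aK$ span a subspace of dimension at most $n-k$. Then Lemma \ref{minkowski} gives $|44aK|_\T\geq\frac1{16}(44/e)^k>1$, which is impossible. Since $a=c_1^4(n/k)^4/\sqrt\tau$, the theorem holds with $C=88c_1^4$.
\end{proof}

\subsection{Small depth and proof of Theorem \ref{explicit}}

The next lemma is a variant of an inequality of Milman and Pajor \cite{MilmanPajor}. The entropy proof follows \cite{HSTV}.

\begin{lem}\label{entropy}
Let $A\subset\R^n$ be a convex body with the origin in its interior. Suppose that some random point of $A$ has mean zero and density at most $L$. Then $\vol(A\cap(-A))\geq2^{-n}L^{-1}$.
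\end{lem}

\begin{proof}
The function $\theta\mapsto\log\int_Ae^{\langle\theta,x\rangle}dx$ tends to infinity with $\theta$. Let $h$ be its minimum and let $\theta$ be a minimizer. Then $e^{\langle\theta,x\rangle-h}$ is a probability density on $A$ with mean zero. By Gibbs' inequality, every random point of $A$ with mean zero has differential entropy at most $h$. In particular $h\geq-\log L$.

Let $Y$ be the sum of two independent points with density $e^{\langle\theta,x\rangle-h}$ on $A$. It has mean zero and lies in $2A$, so its entropy is at most $h+n\log2$. Its density is $e^{\langle\theta,x\rangle-2h}\varphi(x)$, where $\varphi(x)=\vol(A\cap(x-A))$. The function $\varphi$ is log-concave by the Brunn--Minkowski inequality. Jensen's inequality now gives
$$h+n\log2\geq2h-\E\log\varphi(Y)\geq2h-\log\varphi(0).$$
Thus $\varphi(0)\geq2^{-n}e^h\geq2^{-n}L^{-1}$.
\end{proof}

We also use two known volume inequalities. If a convex body $A\subset\R^n$ contains the origin, then by Rogers and Shephard \cite{RogersShephard},
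\begin{equation}\label{rogers}
\vol\conv(A\cup-A)\leq2^n\vol(A).
\end{equation}
If $A$ is origin-symmetric, then by Kuperberg \cite{Kuperberg},
\begin{equation}\label{kuperberg}
\vol(A)\vol(A^\circ)\geq\pi^n/n!.
\end{equation}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $a>0$, and suppose that $aK$ contains no non-zero lattice point. Since $\Delta$ is integral, the sets $V_\sigma+\frac a2K$ are pairwise disjoint. Choose $\sigma$ with probability $\gamma(\sigma)$, and then choose a uniform point of $V_\sigma+\frac a2K$. The resulting point lies in $(1+\frac a2)\Delta$. It has mean zero by Lemma \ref{shift}. By \eqref{cone mass}, its density is at most
$$L=\big(\Omega\,\tau^n(a/2)^n\vol(K)\big)^{-1}.$$
Lemma \ref{entropy} gives $(1+\frac a2)^n\vol(K)\geq2^{-n}L^{-1}$, that is,
$$\Omega\leq\Big(\frac{2(a+2)}{a\tau}\Big)^n.$$
By \eqref{rogers} we have $n!\vol(K^\circ)\leq2^n\Omega$. So by \eqref{kuperberg},
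$$\vol(aK)\geq\frac{(\pi a/2)^n}{\Omega}\geq\Big(\frac{\pi\tau a^2}{4(a+2)}\Big)^n.$$
Minkowski's first theorem says that $\vol(aK)\leq2^n$. Hence $\pi\tau a^2\leq8(a+2)$. This is false for $a=4$, $\tau\geq1$, and it is false for $a=1$, $\tau\geq8$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connections with the covering radius}\label{section covering}

So far we have used Theorem \ref{count} only for $W=\R^n$. The other subspaces control the {\bf covering radius}
$$\mu(K)=\min\{a>0\,|\,aK+\Z^n=\R^n\}.$$
For a subspace $W$ spanned by lattice vectors, let $\operatorname{pr}_W$ be the orthogonal projection onto $W$. Wang and Xue recently proved the subspace flatness conjecture of Kannan and Lov\'asz, which reads as follows.

\begin{prop}\cite[Theorem 1.2]{WX}\label{flatness}
There is an absolute constant $c_2$ such that every convex body $K\subset\R^n$ satisfies
$$\mu(K)\leq c_2\log(2n)\max_W\Big(\frac{\det(\operatorname{pr}_W\Z^n)}{\vol(\operatorname{pr}_WK)}\Big)^{1/\dim W},$$
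where $W$ ranges over the non-zero subspaces spanned by lattice vectors.
\end{prop}

The paper \cite{WX} is a preprint. The published bound of Reis and Rothvoss \cite{ReisRothvoss} has $\log^3(2n)$ in place of $\log(2n)$, and it gives the results below with the same substitution.

\begin{theorem}\label{covering}
There is an absolute constant $C'$ such that every integral Delzant polytope $\Delta\subset\R^n$ of depth $\tau\geq1$ satisfies
$$\mu(K)\leq\frac{C'\log(2n)}{\sqrt\tau}.$$
\end{theorem}

\begin{proof}
Let $W$ be spanned by lattice vectors, with $\dim W=k\geq1$, and put $\Lambda=W\cap\Z^n$. Inside $W$, the lattice $\operatorname{pr}_W\Z^n$ is dual to $\Lambda$, and $\operatorname{pr}_WK$ is polar to $K^\circ\cap W$. By Theorem \ref{count} with $\rho=k$, the body $B=k\sqrt\tau\,(K^\circ\cap W)$ contains at most $e^{136k}$ points of $\Lambda$. Van der Corput's form of Minkowski's theorem gives $\vol(B)\leq2^ke^{136k}\det\Lambda$. By \eqref{kuperberg}, and since $\pi^k/k!\geq(2/k)^k$,
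$$\frac{\vol(\operatorname{pr}_WK)}{\det(\operatorname{pr}_W\Z^n)}\geq\Big(\frac2k\Big)^k\frac{(k\sqrt\tau)^k\det\Lambda}{\vol(B)}\geq\big(e^{-136}\sqrt\tau\big)^k.$$
The theorem follows from Proposition \ref{flatness}.
\end{proof}

We take $C'\geq1$ and put $\tau_n=4C'^2\log^2(2n)$, so that $\tau_n\geq1$.

\begin{cor}\label{generate}
Let $\Delta\subset\R^n$ be a Delzant lattice polytope with the origin in its interior. Then the lattice points of $\sqrt{\tau_n/\tau}\,K$ generate $\Z^n$. In particular, if $\tau\geq\tau_n$, then the symmetric lattice points of $\Delta$ generate $\Z^n$.
\end{cor}

\begin{proof}
The sets $m+\mu(K)K$, $m\in\Z^n$, form a locally finite closed cover of the connected space $\R^n$. So any two of them are joined by a chain in which consecutive sets meet. If two of these sets meet, their centers differ by a point of $2\mu(K)K$. Finally, $2\mu(K)\leq\sqrt{\tau_n/\tau}$.
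\end{proof}

Oda's conjecture states that, for a Delzant lattice polytope $\Delta$ and a positive integer $l$, every lattice point of $l\Delta$ is a sum of $l$ lattice points of $\Delta$. See \cite{CL} for a proof in dimension three. Theorem \ref{covering} confines any failure to a neighborhood of the boundary.

\begin{cor}
Let $\Delta\subset\R^n$ be a Delzant lattice polytope and let $x\in l\Delta\cap\Z^n$. If $x/l$ is at lattice distance at least $\tau_n$ from every facet of $\Delta$, then $x$ is a sum of $l$ lattice points of $\Delta$.
\end{cor}

\begin{proof}
Put $u=x/l$. The polytope $\Delta-u$ is integral, Delzant and of depth at least $\tau_n$, so its symmetric part $K$ has $\mu(K)\leq\frac12$. For $j=0,\ldots,l$ choose a lattice point $s_j\in ju+\frac12K$, with $s_0=0$ and $s_l=x$. The differences $s_j-s_{j-1}$ lie in $u+K\subset\Delta$, and their sum is $x$.
\end{proof}

\end{document}
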